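\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ra}{\mathrm{Ra}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}

\title[Optimal rate in the sharp material interface limit]
{The Optimal Rate in the Sharp Material Interface Limit of the Darcy-Boussinesq System}
\author{Claude}
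\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare convection in a layered porous medium having transition zones of width $\e$ with convection in the corresponding medium with sharp interfaces. For every bounded initial concentration, the concentrations and the pressures differ by at most $C\e t^{-1/2}$ in the maximum norm on bounded time intervals. For Lipschitz data the bound is $C\e$. The velocities agree uniformly to order $\e$ after an explicit boundary layer correction. These rates are optimal. They hold in two and three dimensions, for discontinuous porosity, anisotropic materials, curved interfaces and arbitrary transition profiles. The estimates are uniform in time when the boundary data are small. For large boundary data, we show that convergence on the infinite time interval fails.
\end{abstract}
\maketitle

\section{Introduction}

Porous formations are often stratified, and the layering affects buoyancy-driven transport in applications such as the geological storage of carbon dioxide \cite{HN,NB}. In the usual model, the permeability, porosity and diffusivity jump across sharp interfaces. In a real material they vary across zones of some small width $\e$. It is natural to ask how large an error is made by neglecting these zones.

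The sharp interface model was analyzed by Cao, Niu and Wang \cite{CNW}. Dong and Wang \cite{DW} proved that it is the limit of the diffuse model as $\e\to0$. They work in two dimensions with flat interfaces, constant porosity, a linear transition profile and zero boundary data. The initial datum and one or two of its horizontal derivatives are assumed to be piecewise $H^2$ and to satisfy the transmission conditions. Their main theorem gives the rate $\e^{1/2}$ for the concentration in $L^\infty_tL^2\cap L^2_tL^\infty$ and for the pressure in $L^\infty_tL^\infty$. They also found a boundary layer in the velocity, and approximated it uniformly at the rate $\e^{1/4-}$ by solving an auxiliary Poisson problem. They left open the validity of the model on the infinite time interval.

Sha, Wang and Wu \cite{SWW} have since proved upper semicontinuity of the attractors, invariant measures and Nusselt number, in three dimensions and with constant porosity. Sha and Wang \cite{SW1,SW2,SW3} treated layers whose thickness or permeability vanishes. To our knowledge, the true order of the error in the sharp interface limit has not been determined, and the limit has not been justified when the porosity jumps.

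In this paper we show that the error is of order $\e$. Theorem \ref{t1} gives this rate in the maximum norm for the concentration and the pressure, without the restrictions listed above. Theorem \ref{t2} gives the boundary layer in closed form. For flat isotropic layers with diffuse and sharp permeabilities $K^\e$ and $K$, it says that the horizontal and vertical velocities satisfy
\[
u_x^\e=\frac{K^\e}{K}\,u_x+O(\e),\qquad u_z^\e=u_z+O(\e)
\]
uniformly in space. Theorem \ref{t3} gives matching lower bounds, which apply in particular to the model of \cite{DW}. Theorem \ref{t4} concerns individual solutions on the infinite time interval. The rate $\e$ persists for all time under the boundary conditions of \cite{DW}, but under strong forcing there need be no convergence at all.

A direct energy estimate yields $\e^{1/2}$ because this is the $L^2$ size of the change in the coefficients. The vertical primitives of that change have size $\e$. To exploit this we use the tangential gradient and the normal flux as unknowns, since they stay regular across the transition zones. These variables come from the Murat--Tartar theory of laminates \cite{T}, and they also underlie the regularity theory in \cite{D,DK}. We compare the two resolvents by means of a corrector, and pass to the semigroups by contour integration, as is done in periodic homogenization \cite{MS}. In the convection term, the velocity boundary layer is the curl of an $O(\e)$ potential, and so it contributes only $O(\e)$.

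The paper is organized as follows. Section 2 describes the two models. Section 3 contains estimates that are uniform in $\e$. The four theorems are stated and proved in Section 4, and Section 5 has concluding remarks. An elliptic estimate is proved in the Appendix.

\section{The sharp and diffuse material interface models}

Let $d\in\{2,3\}$ and $\Omega=(\mathbb R/L\mathbb Z)^{d-1}\times(-H,0)$. Points are written $(x,z)$, and vectors $\xi=(\xi_x,\xi_z)$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and put
\[
\|f\|_{k,p}=\sum_{|\alpha|\le k}\|\pa_x^\alpha f\|_p,\qquad
N_{k,p}(f)=\|f\|_{k,p}+\|\na f\|_{k,p}.
\]
Thus $k$ counts horizontal derivatives only.

\subsection{The sharp interface model}
Let $b$ be the porosity, $K$ the permeability, $D$ the diffusivity, and $A=bD$. The velocity $\bu$, pressure $P$ and concentration $\phi$ satisfy
\begin{gather}
\dv\bu=0,\qquad \bu=-K(\na P+\phi\bg),\qquad u_z|_{\pa\Omega}=0,\qquad \int_\Omega P=0,\label{darcy}\\
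b\,\pa_t\phi+\bu\cdot\na\phi-\dv(A\na\phi)=0,\qquad \phi|_{\pa\Omega}=h,\qquad\phi|_{t=0}=\phi_0.\label{conc}
\end{gather}
Here $h$ and $\bg$ are smooth on $\overline\Omega$ and independent of time. The interfaces are $z=z_j$, where $0=z_0>z_1>\dots>z_n=-H$. The equations are understood weakly, which encodes the continuity of $\phi$, $P$, $u_z$ and $(A\na\phi)_z$ across the interfaces. In the \emph{flat case}, $\bg=\ez$ and $b,A,K$ equal positive scalars $b_j,A_j,K_j$ for $z_j<z<z_{j-1}$.

More generally, we only assume that the medium is \emph{admissible}. This means that $b$ is a measurable function, $A,K$ are measurable symmetric matrices, and
\begin{equation}\label{adm}
\Lambda^{-1}\le b,A,K\le\Lambda,\qquad \|(b,A,K)\|_{k,\infty}\le\Lambda_k\quad(k\ge0).
\end{equation}
No regularity in $z$ is required. This class includes curved layers. Indeed, let $\Phi$ be a smooth diffeomorphism of $\overline\Omega$ that maps the planes $z=z_j$ onto the interfaces, and let $J=\det D\Phi>0$. Pulling back by $\Phi$ preserves the form of \eqref{darcy}--\eqref{conc}. It replaces $b$ by $Jb$, $\ez$ by $\na\Phi_z$, $A$ by $J(D\Phi)^{-1}A(D\Phi)^{-T}$, and $K$ likewise.

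\subsection{The diffuse interface model}
A diffuse medium is any $(b^\e,A^\e,K^\e)$ that satisfies \eqref{adm} with constants independent of $\e$, and that equals $(b,A,K)$ outside the strips $|z-z_j|<\e$, $0<j<n$. Let $(\bu^\e,P^\e,\phi^\e)$ solve \eqref{darcy}--\eqref{conc} in this medium, with the same $\bg,h,\phi_0$. For any quantity $f$ we write $\delta f=f^\e-f$. The \emph{linear profile} of \cite{DW} is the flat case with coefficients interpolated linearly across each strip.

For a positive definite matrix $A$, define the matrices $T_A$ and $\widehat A$ by
\[
T_A\xi=(\xi_x,(A\xi)_z),\qquad \widehat A\,T_A\xi=((A\xi)_x,\xi_z).
\]
For scalar $A$ we have $\widehat A=\operatorname{diag}(A,\dots,A,1/A)$. By \eqref{adm}, $T_A$, $T_A^{-1}$ and $\widehat A$ are bounded together with all their horizontal derivatives. For a function $c$ put
\[
\langle c\rangle=\frac1H\int_{-H}^0c\,dz,\qquad Ic=\int_{-H}^z(c-\langle c\rangle)\,dz'.
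\]
Then $Ic=0$ on $\pa\Omega$, and for any $y$,
\begin{equation}\label{ibp}
c\,y=\pa_z\big((Ic)y\big)-(Ic)\pa_zy+\langle c\rangle y.
\end{equation}
Since the two media differ only in the strips, we have
\begin{gather}
\|\langle c\rangle\|_{k,\infty}+\|Ic\|_{k,\infty}\le C_k\e\quad\text{for } c=\delta b,\ \delta\widehat A,\ \delta\widehat K\text{ and all }k,\label{close}\\
\sup_x\int_{-H}^0|\delta b|\,dz\le C\e.\label{closeb}
\end{gather}

The constants in $\lesssim$ and $O(\cdot)$ never depend on $\e$. They may depend on $\Omega,n,\bg,h$, the constants in \eqref{adm}, and the indices of the norms. In statements about solutions they may also depend on the numbers $M,T,\tau$ appearing there.

\section{Preliminary Estimates}

Every statement below about a single medium uses only \eqref{adm}. It therefore also holds for the diffuse medium, uniformly in $\e$.

\subsection{Weak formulation}
We call a vector field \emph{solenoidal} if it is orthogonal to $\na\zeta$ for all $\zeta\in H^1(\Omega)$. For $\phi\in L^2$, \eqref{darcy} means that $P\in H^1$ has mean zero and $\bu$ is solenoidal. This defines a linear map $\bu=U\phi$. A solution of \eqref{darcy}--\eqref{conc} is a function $\phi$ with
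\[
\phi\in L^\infty(0,T;L^6)\cap C([0,T];L^2),\qquad \phi-h\in L^2(0,T;H^1_0)
\]
for all $T$, which satisfies \eqref{conc} in distributions with $\bu=U\phi$.

Let $\lambda=0$, or let $|\lambda|\ge1$ with $|\arg\lambda|\le3\pi/4$. Put $\mu=\max(1,|\lambda|^{1/2})$ and
\[
\|f\|_{(\mu)}=\sup_{y\in\Omega}\mu^{d/6}\|f\|_{L^6(\Omega\cap B(y,1/\mu))}.
\]
This norm will serve as a substitute for $\|f\|_\infty$, which dominates it. For any norm $\|\cdot\|_*$ we write $\|f\|_{k,*}=\sum_{|\alpha|\le k}\|\pa_x^\alpha f\|_*$. The next lemma is proved in the Appendix.

\begin{lemma}\label{ell}
(1) Let $\|\cdot\|_*$ be $\|\cdot\|_r$ with $1<r<\infty$, or $\|\cdot\|_{(\mu)}$, in which case we set $r=6$. For $f,F\in L^r$, the equation $\lambda bv-\dv(A\na v)=f+\dv F$ has a unique solution $v=R_\lambda(f+\dv F)$ in $W^{1,r}_0$. Uniformly in $\lambda$,
\begin{equation}\label{res}
\mu\|v\|_{k,*}+\|\na v\|_{k,*}\lesssim\mu^{-1}\|f\|_{k,*}+\|F\|_{k,*}.
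\end{equation}
(2) If $2\le r<\infty$, $\pi\in H^1$ and $K\na\pi+F$ is solenoidal, then $\|\na\pi\|_{k,r}\lesssim\|F\|_{k,r}$. In particular, $\|U\phi\|_{k,r}\lesssim\|\phi\|_{k,r}$.
\end{lemma}

\subsection{Estimates on the linear problems}
For $\psi:\Omega\to\mathbb R^{d-1}$ put $\curl\psi=(\pa_z\psi,-\dv_x\psi)$. This field has zero divergence, and it is solenoidal if $\psi\in H^1_0$.

\begin{lemma}\label{corr}
Let $E$ be a vector field with $\Gamma=T_AE\in W^{1,1}$. Define the correctors $\psi:\Omega\to\mathbb R^{d-1}$ and $\chi:\Omega\to\mathbb R$ by $(\psi,\chi)=(I\delta\widehat A)\Gamma$. They vanish on $\pa\Omega$, and
\begin{equation}\label{corr1}
E+\na\chi=T_{A^\e}^{-1}\Gamma+r_1,\qquad A^\e(E+\na\chi)=AE+\curl\psi+r_2,
\end{equation}
where, for $\|\cdot\|_*$ any $L^p$ norm or $\|\cdot\|_{(\mu)}$,
\[
\|(\psi,\chi)\|_{k,*}\lesssim\e\|\Gamma\|_{k,*},\qquad
\|(r_1,r_2)\|_{k,*}\lesssim\e(\|\Gamma\|_{k,*}+\|\na\Gamma\|_{k,*}).
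\]
The same holds with $K$ in place of $A$.
\end{lemma}

\begin{proof}
Let $\widetilde E=T_{A^\e}^{-1}\Gamma$. By the definitions of $T_A$ and $\widehat A$,
\[
(\widetilde E-E)_x=0,\qquad (A^\e\widetilde E-AE)_z=0,\qquad
\big((A^\e\widetilde E-AE)_x,(\widetilde E-E)_z\big)=\delta\widehat A\,\Gamma.
\]
By \eqref{ibp} and \eqref{close}, each of $\delta\widehat A\,\Gamma-\pa_z(\psi,\chi)$, $\na_x\chi$ and $\dv_x\psi$ satisfies the bound claimed for $r_1,r_2$. Hence so do $\widetilde E-E-\na\chi$ and $A^\e\widetilde E-AE-\curl\psi$. This gives \eqref{corr1}. The bound on $(\psi,\chi)$ follows from \eqref{close}.
\end{proof}

We first apply this to Darcy's law. The boundary layer will be described by the matrix
\begin{equation}\label{B}
B^\e=K^\e\,T_{K^\e}^{-1}\,T_K\,K^{-1}.
\end{equation}
It is the identity outside the strips, and $(B^\e\bu)_z=u_z$ everywhere. For scalar permeabilities, $B^\e\bu=((K^\e/K)u_x,u_z)$.

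\begin{lemma}\label{dar}
Let $\phi,\phi^\e\in H^1$ be arbitrary, and let $\bu=U\phi$ and $\bu^\e=U^\e\phi^\e$, with pressures $P$ and $P^\e$. Put $\cE_{k,r}=\|\delta\phi\|_{k,r}+\e N_{k,r}(\phi)$. Then $\delta\bu=\rho-\curl\psi$, where, for $2\le r<\infty$ and $2\le p\le\infty$,
\begin{gather}
\|\psi\|_{k,r}\lesssim\e\|\phi\|_{k,r},\qquad
\|\rho\|_{k,r}+\|\bu^\e-B^\e\bu\|_{k,r}\lesssim\cE_{k,r},\label{dar1}\\
\|\delta P\|_{k,p}\lesssim\cE_{k,\min(p,6)},\label{dar2}\\
\|\bu^\e-B^\e\bu\|_{k,\infty}\lesssim\|\delta\phi\|_{k,\infty}+\cE_{k+1,6}.\label{dar3}
\end{gather}
\end{lemma}

\begin{proof}
Let $E=\na P+\phi\bg$ and $\Gamma=T_KE=(\na_xP+\phi\bg_x,-u_z)$. We have
\[
\pa_z\Gamma=\big(\na_x\pa_zP+\pa_z(\phi\bg_x),\ \dv_xu_x\big).
\]
So Lemma \ref{ell}(2) gives $\|\Gamma\|_{k,r}\lesssim\|\phi\|_{k,r}$ and $N_{k,r}(\Gamma)\lesssim N_{k,r}(\phi)$. Take $\psi,\chi,r_1,r_2$ from Lemma \ref{corr} for $K$ and $E$, and put $\pi=\delta P-\chi$. By \eqref{corr1},
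\begin{align*}
\rho:=\delta\bu+\curl\psi&=-K^\e(\na\pi+\delta\phi\,\bg)-r_2,\\
\bu^\e-B^\e\bu&=-K^\e(\na\pi+\delta\phi\,\bg+r_1).
\end{align*}
The field $\rho$ is solenoidal and $\int\pi=-\int\chi$. Hence Lemma \ref{ell}(2) and Poincar\'e's inequality give $N_{k,r}(\pi)\lesssim\cE_{k,r}$. This proves \eqref{dar1}. Since $\delta P=\pi+\chi$ and $W^{1,6}\subset L^\infty$, it also proves \eqref{dar2}.

For \eqref{dar3}, observe that
\[
\bu^\e-B^\e\bu=-K^\e T_{K^\e}^{-1}\big(\na_x\delta P+\delta\phi\,\bg_x,\ -\rho_z-\dv_x\psi\big).
\]
The term $\na_x\delta P$ is bounded by \eqref{dar2}. Since $\pa_z\rho_z=-\dv_x\rho_x$, we have $\|\rho_z\|_{k,\infty}\lesssim N_{k,6}(\rho_z)\lesssim\|\rho\|_{k+1,6}$. Finally, $\|\dv_x\psi\|_{k,\infty}\lesssim\e N_{k+1,6}(\Gamma)$.
\end{proof}

Next, let $S(t)$ be the semigroup of $b\,\pa_tv=\dv(A\na v)$ with zero boundary values, and let $G(t)=S(t)b^{-1}$. We allow complex times in the sectors
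\[
\cS(t_0)=\{0<|t|\le t_0,\ |\arg t|<\pi/8\}.
\]
The preceding lemmas extend to complex-valued functions by linearity.

\begin{lemma}\label{semi}
Let $2\le p\le\infty$, $\frac1q=\frac1p+\frac16$ and $t\in\cS(1)$. Write
$[f]=\min\{\|f\|_{k,p},|t|^{-1/4}\|f\|_{k,q}\}$. Then
\begin{gather}
\|G(t)f\|_{k,p}+|t|^{1/2}\|\na G(t)f\|_{k,p}\lesssim[f],\qquad
\|G(t)\dv F\|_{k,p}\lesssim|t|^{-1/2}[F],\label{s1}\\
\|\delta G(t)f\|_{k,p}\lesssim\e|t|^{-1/2}[f].\label{s2}
\end{gather}
If $f\in H^1_0$, then
\begin{equation}\label{s3}
\|\na S(t)f\|_{k,p}\lesssim\|\na f\|_{k,p},\qquad
\|\delta S(t)f\|_{k,p}\lesssim\e\|\na f\|_{k,p}.
\end{equation}
\end{lemma}

\begin{proof}
We have $G(t)=\frac1{2\pi i}\int e^{\lambda t}R_\lambda\,d\lambda$, where the contour consists of the rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge1/|t|$, and the arc joining them through $1/|t|$. A bound $\mu^{-a}$ on a resolvent expression thus gives the bound $|t|^{a/2-1}$ on the corresponding semigroup expression.

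We make two choices of $\|\cdot\|_*$. The first is $\|\cdot\|_p$, replaced by $\|\cdot\|_{(\mu)}$ if $p=\infty$. The second is $\mu^{1/2}\|\cdot\|_q$. Abbreviate $\|\cdot\|_{k,*}$ to $\|\cdot\|$. For both choices \eqref{res} holds, and the Sobolev inequality at scale $1/\mu$ gives
\begin{equation}\label{sob}
\|v\|_{k,p}\lesssim\|v\|+\mu^{-1}\|\na v\|.
\end{equation}
This already proves the bounds on $Gf$ and $G\dv F$. For the others we treat two cases together:
\begin{align*}
\text{(a)}\quad&v=R_\lambda f,&&v^\e=R^\e_\lambda f,&&y=\lambda v,&&\Theta=\|f\|;\\
\text{(b)}\quad&v=R_\lambda(bf),&&v^\e=R^\e_\lambda(b^\e f),&&y=\lambda v-f,&&\Theta=\mu^{-1}\|\na f\|.
\end{align*}
In case (b) we assume $f\in H^1_0$. We claim that $\Gamma=T_A\na v$ satisfies
\begin{equation}\label{claim}
\|y\|+\mu^{-1}\|\na y\|+\mu\|\Gamma\|+\|\na\Gamma\|\lesssim\Theta.
\end{equation}
In case (a), the first three terms are bounded by \eqref{res}. In case (b), use $y=R_\lambda\dv(A\na f)$ and $\lambda\na v=\na f+\na y$. For a horizontal derivative $\pa_i$, difference quotients give
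\[
\pa_iv=R_\lambda\big(f_i-(\pa_ib)y+\dv((\pa_iA)\na v)\big),
\]
with $f_i=\dv(f\mathbf e_i)$ in case (a) and $f_i=b\,\pa_if$ in case (b). Thus $\|\na\na_xv\|\lesssim\Theta$. This controls all of $\na\Gamma$ except $\pa_z\Gamma_z=\dv(A\na v)-\dv_x(A\na v)_x$. Here $\dv(A\na v)$ equals $by-f$ in case (a) and $by$ in case (b). So \eqref{claim} follows.

Take $\chi,r_2$ from Lemma \ref{corr} with $E=\na v$, and put $w=\delta v-\chi$. In both cases, \eqref{corr1} gives
\[
w=R_\lambda^\e\big(-\delta b\,y-\lambda b^\e\chi+\dv r_2\big).
\]
Rewrite $\delta b\,y$ by \eqref{ibp}. Then \eqref{res}, \eqref{close} and \eqref{claim} give $\mu\|w\|+\|\na w\|\lesssim\e\Theta$. By \eqref{sob},
\[
\|\na v\|_{k,p}\lesssim\|\Gamma\|_{k,p}\lesssim\mu^{-1}\Theta,\qquad
\|\delta v\|_{k,p}\lesssim\|w\|_{k,p}+\e\|\Gamma\|_{k,p}\lesssim\e\mu^{-1}\Theta.
\]
Contour integration yields the rest of \eqref{s1} and \eqref{s2} from case (a), and \eqref{s3} from case (b).
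\end{proof}

The boundary data are carried by $\ell=h+R_0\dv(A\na h)$, which solves $\dv(A\na\ell)=0$. By \eqref{res}, $N_{k,6}(\ell)\lesssim1$ for all $k$, and then $N_{k,6}(T_A\na\ell)\lesssim1$ by the equation. With the correctors for $E=\na\ell$, we have $\delta\ell-\chi=R_0^\e\dv r_2$. Therefore
\begin{equation}\label{lift}
N_{k,\infty}(\ell)\lesssim1,\qquad\|\delta\ell\|_{k,\infty}\lesssim\e.
\end{equation}

\subsection{Estimates on the nonlinear models}

\begin{proposition}\label{reg}
Let $\|\phi_0\|_6\le M$ and $2\le p\le\infty$. There is a unique global solution, and it has the following properties.
\begin{enumerate}
\item With $h_*=\max_{\pa\Omega}|h|$, we have $\|\phi(t)\|_6\le C_0(h_*+Me^{-ct})$ and $\|\phi(t)\|_\infty\le\max(h_*,\|\phi_0\|_\infty)$. The constants $C_0,c>0$ depend only on $\Omega$ and $\Lambda$.
\item If $\|\phi_0\|_p\le M$, then $N_{0,p}(\phi(t))\lesssim1+t^{-1/2}$. If $\phi_0-h\in H^1_0$ and $N_{k,p}(\phi_0)\le M$, then $N_{k,p}(\phi(t))\lesssim1$.
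\item Given $k$ and $\tau>0$, there is $t_0>0$ such that for every $s\ge\tau$, $\phi$ extends holomorphically to $s+\cS(t_0)$ with $N_{k,\infty}(\phi)\lesssim1$ there, uniformly in $s$. Consequently, $\sup_{t\ge\tau}N_{k,\infty}(\pa_t^m\phi(t))\lesssim1$ for all $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\phi\in L^\infty_tL^6$, then $\phi\,U\phi\in L^\infty_tL^3$. By the linear $L^2$ theory, such a $\phi$ is a solution exactly when
\begin{equation}\label{duh}
\phi(t)=\phi^{(0)}(t)-\int_0^tG(t-s)\dv(\phi\,U\phi)(s)\,ds,\qquad
\phi^{(0)}(t)=\ell+S(t)(\phi_0-\ell).
\end{equation}
We solve this by iteration, as in \cite{K}, integrating along the segment $[0,t]$. By \eqref{s1} with $(p,q)=(6,3)$, the bilinear term has norm $\lesssim t_0^{1/4}$ on bounded $L^6$-valued functions on $(0,t_0]$, and on bounded holomorphic ones on $\cS(t_0)$. This gives uniqueness. It also shows that the iterates $\phi^{(\nu)}$ converge in $L^6$, uniformly on $\cS(t_0)$, for some $t_0=t_0(M)$.

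For real $t$, test \eqref{conc} with $\Psi'(\phi)$, where $\Psi$ is convex, $\Psi''$ is bounded, and $\Psi=0$ on $[-h_*,h_*]$. The convection term drops out. Letting $\Psi(s)$ increase to $(|s|-h_*)_+^6$ and applying Poincar\'e's inequality to $(|\phi|-h_*)_+^3$, we see that $\int b(|\phi|-h_*)_+^6$ decays exponentially. The same holds with any larger number in place of $h_*$. This proves (1) and global existence.

Since $\dv(\phi\,U\phi)=U\phi\cdot\na\phi$, H\"older's inequality and \eqref{s1} give
\[
N_{k,p}(\phi^{(\nu+1)}(t))\lesssim N_{k,p}(\phi^{(0)}(t))
+\int_0^t|t-s|^{-3/4}\sum_{i=0}^k\|\phi^{(\nu)}\|_{i,6}\,N_{k-i,p}(\phi^{(\nu)})\,|ds|.
\]
For $k=0$ the sum is $\lesssim N_{0,p}(\phi^{(\nu)})$. For $k\ge1$ it is $\lesssim N_{k-1,p}(\phi^{(\nu)})N_{k,p}(\phi^{(\nu)})$, because $W^{1,p}\subset L^6$. Suppose that $k=0$, or that the iterates are bounded in $N_{k-1,p}$. Then, after shrinking $t_0$, a bound $N_{k,p}(\phi^{(0)}(t))\lesssim|t|^{-\sigma}$ with $\sigma\in\{0,\frac12\}$ passes uniformly to all the iterates, and hence to $\phi$. By Lemma \ref{semi} and \eqref{lift}, this bound holds with $\sigma=\frac12$ if $\|\phi_0\|_{k,p}\lesssim1$. It holds with $\sigma=0$ if $\phi_0-h\in H^1_0$ and $N_{k,p}(\phi_0)\lesssim1$. Induction on $k$ proves (2) for $t\le t_0$.

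By (1), we may restart at any time with uniform constants. We have $\|f\|_\infty\lesssim N_{0,6}(f)$ and $\|f\|_{k+1,\infty}\lesssim N_{k,\infty}(f)$. So successive short restarts bound $N_{0,6},N_{0,\infty},N_{1,\infty},\dots$ in turn. With Cauchy's integral formula, this proves (3) and the rest of (2).
\end{proof}

\section{Convergence}

\subsection{Convergence of the concentration and the pressure}
We begin with the difference of the convection terms. Although $\delta\bu$ is of order one in the strips, the decomposition in Lemma \ref{dar} gives
\begin{equation}\label{F}
\delta(\phi\bu)=F-\curl(\phi\psi),\qquad
F=\bu^\e\delta\phi+\phi\rho+(\psi\,\pa_z\phi,\,-\psi\cdot\na_x\phi).
\end{equation}
The curl has no divergence, so only $F$ enters the equation. Let $p,q$ be as in Lemma \ref{semi}. We apply H\"older's inequality, with exponents $\max(p,6)$ and $\min(p,6)$ for $\phi\rho$, and with exponents $6$ and $p$ for the other two products. By \eqref{dar1},
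\begin{equation}\label{Fest}
\begin{gathered}
\|F\|_{k,q}+\e\|\bu\cdot\na\phi\|_{k,q}\lesssim a\,\big(\|\delta\phi\|_{k,p}+\e N_{k,p}(\phi)\big),\\
a=\|\phi^\e\|_{k,6}+\|\phi\|_{k,\max(p,6)}.
\end{gathered}
\end{equation}
Now subtract the two formulas \eqref{duh}. We allow $\delta\phi(0)\ne0$, so that the result can be restarted at later times:
\begin{multline*}
\delta\phi(t)=S^\e(t)\delta\phi(0)+(1-S^\e(t))\delta\ell+\delta S(t)(\phi(0)-\ell)\\
-\int_0^t\big(\delta G(t-s)(\bu\cdot\na\phi)+G^\e(t-s)\dv F\big)\,ds.
\end{multline*}
For $|t|\le1$, Lemma \ref{semi}, \eqref{lift} and \eqref{Fest} give
\begin{multline}\label{key}
\|\delta\phi(t)-S^\e(t)\delta\phi(0)\|_{k,p}\le C\e+\|\delta S(t)(\phi(0)-\ell)\|_{k,p}\\
+C_1\int_0^t|t-s|^{-3/4}\,a\,\big(\|\delta\phi\|_{k,p}+\e N_{k,p}(\phi)\big)\,|ds|.
\end{multline}
The constant $C_1$ depends neither on $h$ nor on the solutions. This inequality leads to our main result.

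\begin{theorem}\label{t1}
Let $0<\tau<T<\infty$. The following estimates hold with $C$ independent of $\e$.
\begin{enumerate}
\item If $\|\phi_0\|_\infty\le M$, then
\[
\|\delta\phi(t)\|_\infty+\|\delta P(t)\|_\infty\le C\e\,t^{-1/2},\qquad0<t\le T.
\]
\item Let $k\ge0$ and $2\le p\le\infty$. If $\phi_0-h\in H^1_0$ and $N_{k,p}(\phi_0)\le M$, then
\[
\|\delta\phi(t)\|_{k,p}+\|\delta P(t)\|_{k,p}\le C\e,\qquad0\le t\le T.
\]
In particular, the error is $O(\e)$ in $L^\infty_tL^2$ for $H^1$ data, and in $L^\infty_tL^\infty$ for Lipschitz data.
\item Under the hypothesis of (1) or of (2), for all $m,k\ge0$,
\[
\|\pa_t^m\delta\phi(t)\|_{k,\infty}+\|\delta P(t)\|_{k,\infty}\le C\e,\qquad\tau\le t\le T.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The pressure bounds follow from the concentration bounds, \eqref{dar2} and Proposition \ref{reg}. In each use of \eqref{key} below, Proposition \ref{reg} shows that $a$ and $\|\delta\phi\|_{k,p}$ are bounded. For $\sigma\in\{0,\frac12\}$ we have $\int_0^t(t-s)^{-3/4}s^{-\sigma}ds=C_\sigma t^{1/4-\sigma}$. Hence, for a small $t_0$ independent of $\e$, the term with $\delta\phi$ under the integral can be absorbed in $\sup_{|t|\le t_0}|t|^\sigma\|\delta\phi(t)\|_{k,p}$.

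(2) Here $N_{k,p}(\phi)\lesssim1$, and the term with $\delta S$ is $O(\e)$ by \eqref{s3}. Starting from any time $s\ge0$ and taking $\sigma=0$, we obtain
\begin{equation}\label{step}
\|\delta\phi(s+t)\|_{k,p}\lesssim\|\delta\phi(s)\|_{k,p}+\e,\qquad0\le t\le t_0.
\end{equation}
Finitely many such steps cover $[0,T]$.

(1) Take $(k,p)=(0,\infty)$ and $f=\phi_0-\ell$. We write
\[
\delta S(t)f=\delta G(t)(bf)+G^\e(t)\,\pa_z\int_{-H}^z\delta b\,f\,dz'.
\]
By \eqref{closeb}, \eqref{s1} and \eqref{s2}, $\|\delta S(t)f\|_\infty\lesssim\e t^{-1/2}$. Also $N_{0,\infty}(\phi(s))\lesssim s^{-1/2}$. So \eqref{key} with $\sigma=\frac12$ proves the claim for $t\le t_0$. After that time, \eqref{step} applies.

(3) Start from a time $s\ge\tau/2$ and use Proposition \ref{reg}(3). By \eqref{s1}, $|t|^{1/2}\|S^\e(t)f\|_{k,p}$ is bounded by $C\|f\|_{k,q}$, and also by $C\|f\|_{k-1,p}$ if $k\ge1$. Thus \eqref{key} with $\sigma=\frac12$ gives
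\[
\|\delta\phi(s+t)\|_{k,p}\lesssim\e+|t|^{-1/2}\min\{\|\delta\phi(s)\|_{k,q},\|\delta\phi(s)\|_{k-1,p}\},\qquad t\in\cS(t_0),
\]
where the last norm is omitted if $k=0$. In short steps we pass from $L^2$ to $L^3$, $L^6$ and $L^\infty$, and then raise $k$ one unit at a time. Applying Cauchy's formula in the last step, we get
\begin{equation}\label{upgrade}
\|\pa_t^m\delta\phi(t)\|_{k,\infty}\lesssim\e+\sup_{t-\tau/2\le s\le t}\|\delta\phi(s)\|_2,\qquad t\ge\tau,
\end{equation}
with a constant independent of $t$ and $T$. Now use (1) or (2).
\end{proof}

\subsection{Boundary layer behavior of the velocity}
The velocity has a boundary layer, and so does the concentration gradient. Both are obtained from the sharp solution by multiplication with an explicit matrix. Recall $B^\e$ from \eqref{B}.

\begin{theorem}\label{t2}
Let $0<\tau<T<\infty$.
\begin{enumerate}
\item If $\phi_0$ is bounded, then $\|\bu^\e-B^\e\bu\|_r\le C\e t^{-1/2}$ on $(0,T]$ for every $r<\infty$. Under the hypothesis of Theorem \ref{t1}(2) with $p<\infty$, we have $\|\bu^\e-B^\e\bu\|_{k,p}\le C\e$ on $[0,T]$.
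\item If $\phi_0$ is Lipschitz, $\phi_0=h$ on $\pa\Omega$, and $\na_x\phi_0\in W^{1,6}$, then
\[
\|\bu^\e-B^\e\bu\|_{L^\infty((0,T)\times\Omega)}\le C\e.
\]
\item If $\phi_0$ is bounded or $\phi_0-h\in H^1_0$, then for all $k$,
\[
\|\bu^\e-B^\e\bu\|_{k,\infty}+\|\na\phi^\e-T_{A^\e}^{-1}T_A\na\phi\|_{k,\infty}\le C\e\quad\text{on }[\tau,T].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
All the velocity estimates follow by inserting Theorem \ref{t1} and Proposition \ref{reg} into \eqref{dar1} and \eqref{dar3}. For (2), we use them with $(k,p)=(0,\infty)$ and $(k,p)=(1,6)$.

It remains to show that $\delta(T_A\na\phi)=O(\e)$ on $[\tau,T]$ in each norm $\|\cdot\|_{k,\infty}$. Its horizontal part is $\na_x\delta\phi$, which is covered by Theorem \ref{t1}(3). For the vertical part, consider the total flux $\mathbf j=A\na\phi-\phi\bu$, which satisfies $\dv\mathbf j=b\,\pa_t\phi$. By Proposition \ref{reg}(3) and the equation, $N_{k,6}(T_A\na\phi)\lesssim1$. Let $\psi_A,\chi_A,r_2$ be given by Lemma \ref{corr} for $A$ and $E=\na\phi$, and put $w=\delta\phi-\chi_A\in H^1_0$. By \eqref{corr1} and \eqref{F},
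\begin{gather*}
\delta\mathbf j=Y+(I\delta b)\pa_t\phi\,\ez+\curl(\psi_A+\phi\psi),\\
Y=A^\e\na w+r_2-F-(I\delta b)\pa_t\phi\,\ez.
\end{gather*}
Using \eqref{ibp}, we find
\[
\dv Y=b^\e\pa_t\delta\phi-(I\delta b)\pa_z\pa_t\phi+\langle\delta b\rangle\pa_t\phi.
\]
By Theorem \ref{t1}(3) and \eqref{Fest}, both $\dv Y$ and $Y-A^\e\na w$ are $O(\e)$ in every $\|\cdot\|_{k,6}$. By \eqref{res} with $\lambda=0$, the same is true of $\na w$, hence of $Y$, and hence of $\pa_zY_z=\dv Y-\dv_xY_x$. The embedding $W^{1,6}\subset L^\infty$ gives $\|Y_z\|_{k,\infty}\lesssim\e$. The vertical component of a curl contains only horizontal derivatives, so $\|\delta j_z\|_{k,\infty}\lesssim\e$. Since also $\|\delta(\phi u_z)\|_{k,\infty}\lesssim\e$, the proof is complete.
\end{proof}

\begin{remark}
The weakest hypothesis in \cite[Theorem 4.1]{DW} is that $d=2$ and $\phi_0,\pa_x\phi_0\in W$, where $W=\{v\in H^1_0:T_A\na v\in H^1\}$. By the anisotropic embedding in the appendix of that paper, this implies the hypothesis of Theorem \ref{t2}(2). For such data, $\delta\phi$, $\delta P$ and $\bu^\e-B^\e\bu$ are therefore all $O(\e)$ uniformly on $[0,T]\times\Omega$.
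\end{remark}

\subsection{Optimality of the rate}
In this subsection we consider the flat case, with scalar diffuse coefficients that are fixed functions of $(z-z_j)/\e$ in each strip. Fix an interface $z=z_j$ and put
\[
\fm(c)=\frac1\e\int_{z_j-\e}^{z_j+\e}\delta c\,dz,\qquad
[\![f]\!]=f|_{z=z_j+\e}-f|_{z=z_j-\e}.
\]
For a coefficient $c$, the number $\fm(c)$ does not depend on $\e$. We write $Q=A\pa_z\phi$.

\begin{theorem}\label{t3}
Let $\phi_0$ be bounded and fix $t>0$. Up to errors that are $O(\e^2)$ together with all their horizontal derivatives,
\begin{gather*}
[\![\delta\phi]\!]=\e\,\fm(1/A)\,Q,\qquad
[\![\delta P]\!]=-\e\,\fm(1/K)\,u_z,\qquad
[\![\delta u_z]\!]=\e\,\fm(K)\,\Delta_xP,\\
[\![\delta Q]\!]=\e\big(\fm(b)\pa_t\phi-\fm(A)\Delta_x\phi-\fm(K)\na_xP\cdot\na_x\phi+\fm(1/A)u_zQ\big).
\end{gather*}
Here and in the conditions below, the sharp solution is evaluated on $z=z_j$. There is $c>0$ such that, for all small $\e$:
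\begin{enumerate}
\item $\|\delta\phi(t)\|_1\ge c\e$ if $\fm(1/A)Q\not\equiv0$;
\item $\|\delta P(t)\|_1\ge c\e$ if $\fm(1/K)u_z\not\equiv0$;
\item $\|(\bu^\e-B^\e\bu)(t)\|_1\ge c\e$ if $\fm(1/K)u_z\not\equiv0$ or $\fm(K)\na_xP\not\equiv0$.
\end{enumerate}
These lower bounds remain true if a sufficiently small fixed neighborhood of the interfaces is removed from $\Omega$.
\end{theorem}

\begin{proof}
Each model can be written as
\begin{gather*}
\pa_z\phi=Q/A,\qquad\pa_zP=-u_z/K-\phi,\qquad\pa_zu_z=K\Delta_xP,\\
\pa_zQ=b\,\pa_t\phi-A\Delta_x\phi-K\na_xP\cdot\na_x\phi+u_zQ/A.
\end{gather*}
Every term on the right has the form $cf$, where $c$ is a coefficient and $\delta f=O(\e)$ by Theorems \ref{t1}(3) and \ref{t2}(3). Moreover, $f$ is Lipschitz in $z$, by Proposition \ref{reg}(3) and the system itself. Therefore
\[
\int_{z_j-\e}^{z_j+\e}\delta(cf)\,dz=\e\,\fm(c)\,f|_{z=z_j}+O(\e^2).
\]
The same argument applies to horizontal derivatives. This proves the four relations.

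Outside the strips the coefficients agree. There the system shows that $\delta\phi$, $\delta P$, $\na_x\delta P$ and $\delta u_z$ have gradients of size $O(\e)$. Suppose that one of them, say $f$, satisfies $|[\![f]\!]|\ge c\e$ at some $x$. Then $|f|\ge c\e/2$ at a point on one edge of the strip. Hence $|f|\ge c\e/4$ on an adjacent half-ball whose radius is independent of $\e$. This gives (1) and (2).

For (3), note that $\bu^\e-B^\e\bu=(-K\na_x\delta P,\delta u_z)$ outside the strips. Since $u_z$ has zero mean on each horizontal plane, $u_z\not\equiv0$ implies $\na_xu_z\not\equiv0$. Also, $\na_xP\not\equiv0$ implies $\Delta_xP\not\equiv0$. So the same argument applies to $\na_x\delta P$ or to $\delta u_z$.
\end{proof}

We check that these conditions do occur. Suppose that $K^\e$ lies between $K_j$ and $K_{j+1}$ in the strip, and strictly between them on a set of positive measure. For $s$ strictly between them, $s+K_jK_{j+1}/s<K_j+K_{j+1}$, with equality at the endpoints. Hence
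\[
\fm(K)+K_jK_{j+1}\,\fm(1/K)<0.
\]
Thus no choice of profile, and no placement of the sharp interface within the zone, makes both numbers vanish. The same holds for $A$. For the linear profile $\fm(K)=\fm(A)=0$, so $\fm(1/K)<0$ if $K$ jumps and $\fm(1/A)<0$ if $A$ jumps.

As for the solution, let $h=0$. The Dirichlet eigenfunctions of $b^{-1}\pa_zA\pa_z$ span a dense subspace of its domain, so one of them has nonzero flux at $z_j$. Taking it as $\phi_0$ gives $\bu=0$ and $Q\ne0$ on the interface for all $t$. Next, the traces of $u_z$ and $\na_xP$ depend linearly and continuously, as distributions, on $\phi\in L^2$. Neither map is zero. To see this, take
\[
P=p(z)\cos(2\pi x_1/L),\qquad u_z=\int_{-H}^zK\Delta_xP\,dz',\qquad\phi=-\pa_zP-u_z/K,
\]
with $\int_{-H}^0Kp=0$, $\int_{-H}^{z_j}Kp\ne0$ and $p(z_j)\ne0$. So both traces are nonzero, for small $t$, whenever $\phi_0$ lies in a certain open dense subset of $L^2$. This subset contains smooth compactly supported data.

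\begin{remark}
The exponent $\frac12$ in Theorem \ref{t1}(1) cannot be lowered either. Take two layers with $b=1$, $A_1\ne A_2$, the linear profile, $h=0$ and $\phi_0=\operatorname{sign}(z-z_1)$. Then $\bu=\bu^\e=0$. In the variables $(z-z_1)/\e$ and $t/\e^2$, the two solutions converge to the bounded solutions of the corresponding diffusion equations on the line. A bound $C\e t^{-\gamma}$ with $\gamma<\frac12$ would force these limits to agree. But the diffuse limit is $C^1$ in space, while the sharp one is an error function profile with a corner.
\end{remark}

\subsection{The infinite time interval}

\begin{theorem}\label{t4}
\begin{enumerate}
\item There is $\eta_0>0$, independent of $\e$ and $\phi_0$, such that if $\max_{\pa\Omega}|h|\le\eta_0$, then Theorems \ref{t1}(3) and \ref{t2}(3) hold on $[\tau,\infty)$.
\item Consider two flat layers with $b=A=1$, $K_1\ne K_2$, the linear profile, and $h=\Ra\,z$. For every sufficiently large $\Ra$ outside a discrete set, there are $c_0,\e_0>0$ with the following property. Given any sequence $\e_i\in(0,\e_0)$, there is a bounded $\phi_0\in h+H^1_0$ such that
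\[
\sup_{t\ge0}\|\phi^{\e_i}(t)-\phi(t)\|_2\ge c_0\quad\text{for all }i.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Use \eqref{key} with $(k,p)=(0,2)$. By Proposition \ref{reg}(1), $a\le4C_0\eta_0$ after some time $T_0\ge1$ independent of $\e$. In the equivalent norm $\|\sqrt{b^\e}\,\cdot\|_2$, the operator $S^\e(t)$ has norm at most $e^{-ct}$. So $y(t)=\|\sqrt{b^\e}\,\delta\phi(t)\|_2$ satisfies
\[
y(s+t)\le e^{-ct}y(s)+\kappa\sup_{[s,s+1]}y+C\e,\qquad s\ge T_0,\quad0\le t\le1,
\]
where $\kappa=C_2\eta_0$ and $C_2$ is independent of $h$ and $\phi_0$. It follows that
\[
\sup_{[s,s+1]}y\le\frac{y(s)+C\e}{1-\kappa},\qquad
y(s+1)\le\Big(e^{-c}+\frac\kappa{1-\kappa}\Big)y(s)+C'\e.
\]
For small $\eta_0$ the bracket is less than one. Since $y\lesssim\e$ on $[\tau/2,T_0]$, we get $y\lesssim\e$ on $[\tau/2,\infty)$. Now apply \eqref{upgrade}. The remaining estimates were deduced from this one at each fixed time, with constants independent of $T$.

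(2) We will place $\phi_0$ on the stable manifold of the conduction state $h$ for the sharp model, but off the corresponding manifolds for the diffuse models. The index $\e=0$ refers to the sharp model.

\emph{Step 1: linearization.} Since $h\ez$ is a gradient, $U^\e h=0$. So $\theta=\phi^\e-h$ solves
\begin{equation}\label{theta}
\pa_t\theta=\cA^\e\theta-U^\e\theta\cdot\na\theta,\qquad
\cA^\e=\Delta+\Ra\,\cM^\e,\qquad\cM^\e\theta=-(U^\e\theta)_z,
\end{equation}
with zero boundary values. We have $\int\theta\,\cM^\e\tilde\theta=\int U^\e\theta\cdot U^\e\tilde\theta/K^\e$. Thus $\cM^\e$ is bounded, self-adjoint, nonnegative and nonzero on $L^2$. Consequently, $\cA^0$ has a positive eigenvalue for large $\Ra$. It is invertible unless $1/\Ra$ is an eigenvalue of the compact operator $(-\Delta)^{-1}\cM^0$. Fix $\Ra$ with both properties.

By \eqref{dar1}, $\|(\cM^\e-\cM^0)\theta\|_2\lesssim\e\|\theta\|_{H^1}$, so the eigenvalues converge by the min-max principle. Hence for $0\le\e<\e_0$, $\cA^\e$ has a positive eigenvalue and no spectrum in a fixed interval around zero. Let $\Pi^\e_\pm$ be its spectral projections onto the two half-lines.

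\emph{Step 2: $\ran\Pi_+^\e\not\subset\ran\Pi_+^0$ for $\e>0$.} Take an eigenfunction $v(z)e^{i\xi\cdot x}$ of $\cA^\e$ with eigenvalue $\sigma>0$, and let $w(z)e^{i\xi\cdot x}$ be its vertical velocity. Then $\xi\ne0$, and
\begin{equation}\label{ode}
v''=(|\xi|^2+\sigma)v+\Ra\,w,\qquad(w'/K^\e)'=|\xi|^2(w/K^\e+v).
\end{equation}
Suppose that it is a finite sum of eigenfunctions of $\cA^0$. These may be taken with the same $\xi$, and they solve constant coefficient systems on $(z_1,0)$. So $v$ is an exponential polynomial on $(z_1,0)$, and by the first equation so is $w$. The identity $w''=|\xi|^2(w+K_1v)$ holds on $(z_1+\e,0)$, and hence on all of $(z_1,0)$. Comparing it with the second equation on $(z_1,z_1+\e)$ gives $(cw')'=|\xi|^2cw$, where $c=1/K^\e-1/K_1$. That is,
\[
V\,(w''-|\xi|^2w)=w',\qquad V=-\frac c{c'}=\frac{K^\e(K_1-K^\e)}{K_1\,\pa_zK^\e}.
\]
Here $V$ is a polynomial of degree two. Each term $p(z)e^{\kappa z}$ of $w$ must therefore satisfy
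\[
V\big(p''+2\kappa p'+(\kappa^2-|\xi|^2)p\big)=p'+\kappa p.
\]
Let $p\ne0$. If $\kappa^2\ne|\xi|^2$ or $p$ is not constant, the left side has degree greater than $\deg p$. Otherwise the left side vanishes and the right side does not. Hence $w=0$ on $(z_1,0)$, and then $v=0$ there. Uniqueness for \eqref{ode} gives $v\equiv0$, a contradiction.

\emph{Step 3: stable manifolds.} We use the Lyapunov--Perron construction \cite{He} in the space $X=D((-\Delta)^{7/8})\subset H^1_0\cap W^{1,3}\cap L^\infty$. We have $\|U^\e\theta\cdot\na\tilde\theta\|_2\lesssim\|\theta\|_X\|\tilde\theta\|_X$. By interpolation, the norm of $X$ is equivalent to $\|(C-\cA^\e)^{7/8}\cdot\|_2$ for a large $C$, uniformly in $\e$. The spectral theorem then gives, for $t>0$,
\[
\|e^{t\cA^\e}\Pi^\e_-\|_{X\to X}+t^{7/8}\|e^{t\cA^\e}\Pi^\e_-\|_{L^2\to X}
+\|e^{-t\cA^\e}\Pi^\e_+\|_{L^2\to X}\lesssim e^{-ct}.
\]
Consider the equation
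\begin{multline}\label{LP}
\theta(t)=e^{t\cA^\e}\Pi_-^\e\zeta-\int_0^te^{(t-s)\cA^\e}\Pi_-^\e(U^\e\theta\cdot\na\theta)\,ds\\
+\int_t^\infty e^{(t-s)\cA^\e}\Pi_+^\e(U^\e\theta\cdot\na\theta)\,ds.
\end{multline}
Its quadratic term is bounded on $L^\infty(0,\infty;X)$, uniformly in $\e$. By the contraction principle there are radii $0<\beta_1\le\beta_2$, independent of $\e$, such that for $\|\zeta\|_X<\beta_1$ it has exactly one solution of norm at most $\beta_2$. This solution solves \eqref{theta} and has norm $O(\|\zeta\|_X)$. Its initial value
\[
Z^\e(\zeta)=\Pi_-^\e\zeta+O(\|\zeta\|_X^2)
\]
is analytic in $\zeta$, because the iteration also converges uniformly for complex $\zeta$. Conversely, any solution of \eqref{theta} with $\sup_t\|\theta\|_X<\beta_1$ satisfies \eqref{LP} with $\zeta=\theta(0)$, and therefore $\theta(0)=Z^\e(\theta(0))$.

\emph{Step 4: choice of the datum.} The Banach space $X_-=X\cap\ran\Pi_-^0$ is dense in $\ran\Pi_-^0$. By Step 2, each $X_-\cap\ker\Pi_+^{\e_i}$ is a proper closed subspace of $X_-$. Baire's theorem gives $\zeta\in X_-$ with $\Pi_+^{\e_i}\zeta\ne0$ for all $i$. The functions
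\[
f_i(\eta)=Z^0(\eta\zeta)-Z^{\e_i}(Z^0(\eta\zeta))
\]
are analytic on a common interval around $\eta=0$, and $f_i'(0)=\Pi_+^{\e_i}\zeta\ne0$. Together they have only countably many zeros. Choose a small $\eta>0$ that is not one of them, and set $\phi_0=h+Z^0(\eta\zeta)$.

The sharp solution satisfies $\sup_t\|\phi-h\|_X\lesssim\eta$. On the other hand, $f_i(\eta)\ne0$, so Step 3 shows that $\theta_i=\phi^{\e_i}-h$ satisfies $\sup_t\|\theta_i\|_X\ge\beta_1$. For $t\le1$, the contraction argument for the initial value problem gives $\|\theta_i\|_X\lesssim\eta$. For $t\ge1$, Proposition \ref{reg}(3) and the equation give $\|\Delta\theta_i\|_2\lesssim1$, and so $\|\theta_i\|_X\lesssim\|\theta_i\|_2^{1/8}$. Therefore $\sup_t\|\theta_i\|_2\ge2c_0$, with $c_0>0$ independent of the sequence, of $i$ and of small $\eta$. It remains to take $\eta$ so small that $\sup_t\|\phi-h\|_2\le c_0$.
\end{proof}

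\section{Conclusion and Remarks}

On bounded time intervals, the sharp interface model is accurate to first order in the width of the transition zones, and in general to no higher order. The singular part of the limit consists of two algebraic factors, one for the velocity and one for the concentration gradient. The remaining error is of order $\e$ in the bulk, so no further correction confined to the transition zones can remove it. By Theorem \ref{t4}(2), a long-time theory under strong forcing cannot follow every trajectory. It has to concern objects such as the attractors and statistics studied in \cite{SWW}.

The proofs of Theorems \ref{t1} and \ref{t2} compare the two media only through \eqref{close}, and through \eqref{closeb} when the datum is merely bounded. They therefore give the rate $\e$ in two other problems as well. One is the removal of a layer of thickness $\e$, considered in \cite{SW1}. The other, for data in $h+H^1_0$, is the replacement of an $\e$-periodic laminate by the medium obtained by averaging $b$, $\widehat A$ and $\widehat K$.

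Our constants depend on the contrast $\Lambda$, so the degenerate limits of \cite{SW2,SW3} are not covered. Neither are interfaces that touch, or transition zones that are rough in the tangential directions.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{ell} using the following result of Dong and Kim \cite[Theorems 2.2--2.4]{DK}. Let $1<r<\infty$, and let $A$ be bounded, uniformly elliptic, measurable in $z$ and uniformly Lipschitz in $x$. Consider $\kappa v-\dv(A\na v)=f+\dv F$ in $\mathbb R^d$, or in $\{z>0\}$ with the Dirichlet or conormal condition. For all large real $\kappa$ and all $f,F\in L^r$, there is a unique $W^{1,r}$ solution, and
\[
\kappa\|v\|_r+\sqrt\kappa\|\na v\|_r\le C(\|f\|_r+\sqrt\kappa\|F\|_r).
\]
The constants depend only on $d$, $r$ and the stated bounds on $A$.

We use the standard local form of this result, obtained by cutting off and rescaling. For $y\in\Omega$ write $(f)_{r,s}=(s^{-d}\int_{\Omega\cap B(y,s)}|f|^r)^{1/r}$. Let $2\le r<\infty$, and let $v\in H^1(\Omega)$ solve $-\dv(A\na v)=f+\dv F$ with either boundary condition. Then for $s\le s_0(\Omega)$,
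\begin{equation}\label{loc}
(\na v)_{r,s}\lesssim s^{-1}(v)_{r,2s}+s\,(f)_{r,2s}+(F)_{r,2s}.
\end{equation}
The argument below combines exponential weights, as in \cite{Da}, with localization at scale $1/\mu$, as in \cite{St}.

\begin{proof}[Proof of Lemma \ref{ell}]
(1) First let $k=0$. Put $e=\mu|v|+|\na v|$ and $\Xi=\mu^{-1}|f|+|F|$. By the restriction on $\arg\lambda$ and Poincar\'e's inequality,
\[
\Big|\int\lambda b|v|^2+A\na v\cdot\na\bar v\Big|\ge c\|e\|_2^2,\qquad v\in H^1_0.
\]
The Lax--Milgram lemma gives the case $r=2$. Let $\omega=\exp(-\gamma\mu\operatorname{dist}(\cdot,y))$. Then
\[
\omega v=R_\lambda\big(\omega f-(F+A\na v)\cdot\na\omega+\dv(\omega F-vA\na\omega)\big).
\]
Since $|\na\omega|\le\gamma\mu\omega$, the case $r=2$ gives $\|\omega e\|_2\lesssim\|\omega\Xi\|_2+\gamma\|\omega e\|_2$. Fix $\gamma>0$ so small that the last term can be absorbed.

Let $2\le r<\infty$ and $s=s_0/(2\mu)$. Apply \eqref{loc} with $f-\lambda bv$ in place of $f$ to get $(e)_{r,s}\lesssim(\mu v)_{r,2s}+(\Xi)_{r,2s}$. By the Sobolev inequality, $(\mu v)_{r,2s}\lesssim(e)_{2,2s}$ if $r\le6$, and $(\mu v)_{r,2s}\lesssim(e)_{6,2s}$ for every $r$. After at most two applications,
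\[
(e)_{r,s}\lesssim(e)_{2,4s}+(\Xi)_{r,4s}.
\]
Since $\mu^d\int\omega^2\lesssim1$, the weighted estimate and H\"older's inequality now give
\[
\int_{\Omega\cap B(y,s)}e^r\lesssim\int_\Omega\omega^2\,\Xi^r.
\]
Integrating in $y$ proves \eqref{res} in $L^r$. Taking $r=6$ and the supremum over $y$, and covering $\Omega$ by balls of radius $1/\mu$, proves it for $\|\cdot\|_{(\mu)}$. Existence, uniqueness and the estimate for $1<r<2$ follow by duality.

Both norms are invariant under horizontal translations. So difference quotients justify the identity
\[
\pa_iv=R_\lambda\big(\pa_if-\lambda(\pa_ib)v+\dv(\pa_iF+(\pa_iA)\na v)\big)
\]
for horizontal $\pa_i$, and \eqref{res} follows for all $k$ by induction.

(2) Subtract the mean of $\pi$. The case $r=2$, $k=0$ is the energy estimate. For $r>2$, apply \eqref{loc} with the conormal condition at a fixed scale, using the Sobolev inequality as above. For $k\ge1$, use induction and the fact that $K\na\pa_i\pi+(\pa_iK)\na\pi+\pa_iF$ is solenoidal.
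\end{proof}

\end{document}
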